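\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Modules and morphisms of symplectic star-products:
a criterion, and counterexamples in all possible dimensions}\\[5mm]
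Claude. Autonomous unpublished manuscript\\[7mm]
{\bf Abstract}\\[3mm]
\begin{minipage}{13cm}\small
Let $C$ be a closed coisotropic submanifold of codimension $k$ in a symplectic
manifold of dimension $2n$. We prove that a star-product is representable on
$C$ if and only if its Deligne class restricts to the class of a star-product
transverse to the characteristic foliation. No assumption is made on the
Atiyah--Molino class or on the leaf space. We then determine the dimensions in
which a representable star-product always exists: this is so exactly when
$k\in\{0,1,n\}$. For all other $(n,k)$ we construct compact examples on which
no star-product has a module. We obtain the corresponding sharp result for
Poisson maps between symplectic manifolds. Moreover, every symplectic manifold
of dimension at least $8$ contains a compact coisotropic submanifold which
cannot be quantized. The examples come from an area-preserving action of the
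genus two surface group which lifts to no star-product.
\end{minipage}
\end{center}

{\footnotesize\tableofcontents}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Deformation quantization \cite{BFFLS} attaches to a symplectic manifold
$(M,\omega)$ associative algebras $(\Ci(M)[[\nu]],*)$. They always exist and
are classified by their Deligne classes $[*]$. Their modules and morphisms are
less well understood, and there are two basic questions.
\begin{itemize}
\item Given a closed coisotropic submanifold $i:C\to M$, which star-products
act on $\Ci(C)[[\nu]]$ by a deformation of the restriction map? Is there always
at least one? A positive answer would be the symplectic case of the
`coisotropic creed' of Lu and Weinstein \cite{Lu}.
\item Given a Poisson map between symplectic manifolds, for which star-products
does it deform to a homomorphism? Is there always such a pair?
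\end{itemize}

Positive answers are known in codimension one \cite{Glo} and for Lagrangian
submanifolds \cite{BNPW,Bor}; see \cite{BGKP} for the algebraic Lagrangian
case. The closest work to ours is that of Bordemann \cite{Bor}. He treated the
case of a smooth reduced space, and he proved that $*$ is representable on $C$
if the Atiyah--Molino class $\kappa_{AM}$ of the characteristic foliation
vanishes and $i^*[*]=0$ \cite[Thm.~5.6]{Bor}. He also found an obstruction at
order three, quadratic in $\kappa_{AM}$. It contains two terms which depend on
the star-product, and he asked for an example in which no choice of these terms
cancels it \cite[\S7, Problems 4 and 5]{Bor}.

For Poisson manifolds, Cattaneo and Felder \cite{CF} described an anomaly, and
Willwacher \cite{Wil} showed that it can obstruct the quantization of a zero of
a Poisson structure, for a restricted family of star-products. Baranovsky
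\cite{Bar} gave necessary conditions in terms of characteristic classes in the
algebraic symplectic setting. For symmetries, Tang \cite{Tan} found an action
with no invariant star-product; the more flexible problem in which the action
may also be deformed is studied in \cite{dK}. We know of no earlier example in
the symplectic case which excludes all star-products.

\medskip\noindent The results are as follows.

In Section \ref{S2} we remove both hypotheses of Bordemann's theorem and obtain
an equivalence (Theorem \ref{Tcrit}): {\em $*$ is representable on $C$ if and
only if}
\[
 i^*[*]=[\cB]
\]
{\em for some transverse star-product $\cB$ on $C$.} Here $\cB$ is a sheaf of
algebras deforming the functions which are locally constant along the leaves.
When $\kappa_{AM}=0$, it follows that $i^*[*]$ need only be basic, so that a
representable star-product always exists (Corollary \ref{CAM}). There is a
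parallel criterion for Poisson maps (Corollary \ref{Cmap}).

Transverse quantizations have been considered before: as stacks in
\cite{DP,Sev}, for vanishing Atiyah class in \cite{Vai}, and as sheaves in the
transversely holomorphic setting in \cite{LYY}, where existence is proved under
a cohomological hypothesis. The local relation between modules and the leaf
space is that of \cite{DP}. Our global argument adapts Bordemann's fibration by
local reduced spaces.

In Section \ref{S3} we derive a necessary condition on the holonomy of a leaf.
In Section \ref{S4} we violate it and prove Theorem \ref{Tmain}: {\em a
representable star-product exists for all closed coisotropic submanifolds of
codimension $k$ in dimension $2n$ if and only if $k\in\{0,1,n\}$}. Similarly,
all Poisson maps from dimension $2n$ to dimension $2n'\le 2n$ are quantizable
if and only if $n'\in\{0,n\}$. The counterexamples are compact, and they solve
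Bordemann's two problems (Remark \ref{RAM}). Theorem \ref{Tball} places a
counterexample in every symplectic manifold of dimension at least $8$.

\subsubsection*{Notations}

The field $\K$ is $\R$ or $\C$, and functions are $\K$-valued unless they
generate flows. A closed submanifold is one which is closed as a subset.
Differential operators are locally of finite order. A diffeomorphism acts on
functions by $\gamma f=f\circ\gamma^{-1}$, and $[a,b]=aba^{-1}b^{-1}$ in a
group. In Darboux coordinates $\{x,y\}=1$, and $\Fl(H)$ is the time-one map of
$\dot x=\partial_yH$, $\dot y=-\partial_xH$. The Moyal product is
$f\star g=\sum_r\frac{\nu^r}{r!}P^r(f,g)$ with $P^1=\{\,,\}$, so that
\begin{equation}\label{Emoyal}
 \tfrac1{2\nu}\ad(f)g=\{f,g\}+\tfrac{\nu^2}6P^3(f,g)+O(\nu^4).
\end{equation}

\section{Preliminary definitions}\label{S1}

\subsection{Star-products, modules and morphisms}

Let $i:C\to M$ be a closed coisotropic submanifold with vanishing ideal $\cI$.
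Put $\varpi=i^*\omega$ and $E=\ker\varpi$. Then $\dim C=2m+k$ with $m=n-k$, and
$E$ is tangent to a foliation of dimension $k$. Functions and forms pulled back
locally from the local leaf spaces are called {\em basic}.

\begin{defi}
A {\em module of $*$ on $C$} is a unital $\K[[\nu]]$-bilinear left action of
$(\Ci(M)[[\nu]],*)$ on $\Ci(C)[[\nu]]$ with $f\cdot\xi\equiv(i^*f)\xi$ modulo
$\nu$. The star-product is {\em representable on $C$} if it has a module whose
coefficients are bidifferential operators. A Poisson map $\mu:M\to M'$ is {\em
quantizable} for $(*,*')$ if there is a unital $\K[[\nu]]$-algebra homomorphism
$\Phi=\mu^*+\sum_{r\ge1}\nu^r\Phi_r$ from $*'$ to $*$.
\end{defi}

We use the following known facts.
\begin{description}
\item[(F1)] Star-products are classified up to equivalence by
$[*]\in[\omega]/\nu+H^2(M,\K)[[\nu]]$, and all such classes occur. Fedosov's
product \cite{Fed}, built from a symplectic connection and a series
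$\Omega=O(\nu)$ of closed $2$-forms, has class $([\omega]+[\Omega])/\nu$. The
class is additive for tensor products and changes sign for the opposite
product. See \cite{GR,Neu} and \cite[\S1.7]{Bor}.
\item[(F2)] On a contractible open set all star-products are equivalent. There
the $\K[[\nu]]$-linear derivations are the $\frac1{2\nu}\ad(h)$, and the
self-equivalences are the $\exp\ad(h)$, with $h$ unique up to constants
\cite{GR}.
\item[(F3)] A star-product is representable on a closed Lagrangian submanifold
if and only if its class restricts to zero there \cite[Cor.~3.2]{Bor},
\cite{BNPW}. In codimension one every star-product is representable
\cite{Glo}, \cite[Thm.~4.2]{Bor}.
\item[(F4)] A Poisson map $\mu$ has a quantization by differential operators if
and only if $*'\otimes *^{\rm opp}$ is representable on its graph in
$M'\times\overline M$ \cite[Prop.~3.1]{Bor}.
\item[(F5)] The class $\kappa_{AM}$ vanishes if and only if the local leaf
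spaces carry symplectic connections which agree on overlaps
\cite[Thm.~4.5]{Bor}.
\end{description}

The regularity assumption in (F4) is automatic. The following lemma answers
\cite[\S7, Problem 1]{Bor}; for equivalences it is in \cite{GR}.

\begin{lemma}\label{Ldiff}
The coefficients $\Phi_r$ of any quantization of a Poisson map $\mu$ are
differential operators along $\mu$.
\end{lemma}
\begin{proof}
Suppose this is known below order $r$. Then
$\Phi_r(fg)=\Phi_r(f)\mu^*g+\mu^*f\,\Phi_r(g)+B(f,g)$, where $B$ is
bidifferential, say of order at most $N$ in each argument near $p\in M$. Let
$\mathfrak m$ be the ideal of functions vanishing at $\mu(p)$. If
$f\in\mathfrak m$ and $g\in\mathfrak m^{N+1}$, then $\Phi_r(fg)(p)=0$. By
Hadamard's lemma, $\Phi_r(f)(p)$ depends only on the $(N+1)$-jet of $f$ at
$\mu(p)$. Testing on polynomials in local coordinates shows that the
coefficients of this dependence are smooth in $p$.
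\end{proof}

\subsection{Transverse star-products}

Cover $C$ by foliation charts $U_\alpha$ with transverse Darboux coordinates
$z_\alpha:U_\alpha\to\R^{2m}$. On $U_\alpha$, the formal series of basic
functions form a sheaf of algebras for the Moyal product in the variables
$z_\alpha$.

\begin{defi}
A {\em transverse star-product} on $(C,\varpi)$ is a sheaf $\cB$ obtained by
gluing these sheaves, for some such cover, along a cocycle of algebra
isomorphisms $T_{\alpha\beta}=\id+O(\nu)$. The coefficients of $T_{\alpha\beta}$
are differential operators in the transverse variables with basic coefficients.
\end{defi}

For $E=0$ this is the same as a star-product. Indeed, we have the following
{\em gluing principle}. If copies of $\Ci[[\nu]]$ are glued along a cocycle of
series of differential operators $T_{\alpha\beta}=\id+O(\nu)$, and
$(\chi_\beta)$ is a partition of unity, then the operators
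$\sum_\beta\chi_\beta T_{\beta\alpha}$ identify the resulting sheaf with
$\Ci[[\nu]]$. For $E\neq0$ there is in general no basic partition of unity.

Deligne's construction of the class applies to $\cB$ without change. In each
chart, $\nu\partial_\nu+\frac12\sum_jz_\alpha^j\,\partial/\partial z_\alpha^j$
is a derivation. On an overlap, the difference of two of these is locally
$\nu^{-1}\ad(d_{\alpha\beta})$. The coefficient of $\nu$ in $T_{\alpha\beta}$ is
a derivation of the product and of the Poisson bracket, so it is locally
$\{e_{\alpha\beta},\cdot\}$. Both $d_{\alpha\beta}$ and $e_{\alpha\beta}$ are
\v Cech $1$-cocycles modulo constants. Their coboundaries give classes
\[
 d(\cB)\in H^2(C,\K)[[\nu]],\qquad e(\cB)\in H^2(C,\K),
\]
which do not depend on the atlas. For $E=0$ they are, up to universal nonzero
factors, $\nu^2\partial_\nu[*]$ and the constant term $[*]_0$; see \cite{GR}.
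We absorb these factors and define $[\cB]$ by
\[
 \nu^2\partial_\nu[\cB]=d(\cB),\qquad [\cB]_0=e(\cB).
\]
The proof of Lemma \ref{LZ} shows that these equations do define a series
$[\cB]\in[\varpi]/\nu+H^2(C,\K)[[\nu]]$.

\section{Existence of representations and morphisms}\label{S2}

\subsection{An auxiliary symplectic manifold}

On $M\times C$ the closed form $pr_1^*\omega-pr_2^*\varpi$ has kernel
$0\oplus E$. The diagonal $\Delta\cong C$ is isotropic, and its tangent spaces
meet this kernel trivially. By a tubular neighbourhood construction we choose a
submanifold $Z\subset M\times C$ which contains $\Delta$ and whose tangent
spaces are complementary to the kernel. Then $Z$ is symplectic of dimension
$2n+2m=2\dim C$, so $\Delta$ is Lagrangian in $Z$. The maps
$(pr_1,z_\alpha\circ pr_2)$ are local symplectomorphisms from $Z$ to
$M\times\overline{\R^{2m}}$.

\begin{lemma}\label{LZ}
A star-product $*$ on $M$ and a transverse star-product $\cB$ on $C$ determine a
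star-product $\cD$ on $Z$, locally isomorphic to $*\otimes\cB^{\rm opp}$. There
is a differential homomorphism $*\to\cD$ deforming $pr_1^*$, and
\begin{equation}\label{Eclass}
 [\cD]\big|_\Delta=i^*[*]-[\cB].
\end{equation}
\end{lemma}
\begin{proof}
Pull back $*\otimes\star^{\rm opp}$ by the maps above, glue along
$\id\otimes T_{\alpha\beta}$, and apply the gluing principle. Since
$T_{\alpha\beta}1=1$, the local homomorphisms $f\mapsto f\otimes1$ agree.

Products of Moyal charts for $*$ and for $\cB$ are Moyal charts for $\cD$. In
these charts, each of the two cocycles of $\cD$ is the cocycle of $*$ minus
that of $\cB$. The sign occurs because commutators and Poisson brackets are
reversed in the second factor. Hence $d(\cD)=pr_1^*d(*)-pr_2^*d(\cB)$, and
likewise for $e$. Restricting to $\Delta$ shows that
$i^*[*]-[\cD]|_\Delta$ satisfies the equations which define $[\cB]$.
\end{proof}

\subsection{The criterion}

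\begin{theorem}\label{Tcrit}
Let $i:C\to M$ be a closed coisotropic submanifold of a symplectic manifold,
and let $*$ be a star-product on $M$. The following are equivalent:
\begin{description}
\item[i.] $*$ is representable on $C$.
\item[ii.] $*$ has a module on $C$.
\item[iii.] There is a transverse star-product $\cB$ on $C$ with
$i^*[*]=[\cB]$.
\end{description}
\end{theorem}
\begin{proof}
``i $\Rightarrow$ ii'' is clear.

``iii $\Rightarrow$ i'': By \eqref{Eclass} and (F3), $\cD$ is representable on
$\Delta\cong C$. Compose this representation with $*\to\cD$.

``ii $\Rightarrow$ iii'': We proceed in three steps.

1. {\em Localization.} Let $\cJ$ be the annihilator of $1\in\Ci(C)[[\nu]]$. It
is a $\nu$-adically closed left ideal. It is saturated, meaning that
$\nu f\in\cJ$ implies $f\in\cJ$. The map $f\mapsto f\cdot1$ is onto, because it
is onto modulo $\nu$. So for $g\in\cI$ we can write $g\cdot1=\nu f\cdot1$, and
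therefore the reduction of $\cJ$ modulo $\nu$ is exactly $\cI$.

Let $\cA$ be the sheaf of algebras defined by $*$, and put
\[
 \cJ(U)=\{f\in\cA(U)\mid \chi*f\in\cJ\text{ for all }\chi\in\Ci_c(U)\}.
\]
This is a sheaf of closed saturated left ideals. It contains the restrictions
of the elements of $\cJ$, and its reduction consists of functions vanishing on
$C$.

2. {\em Normal form.} Take a small Darboux box $U$ with coordinates $(z,q,p)$,
where $\{q_j,p_j\}=1$ and $C=\{p=0\}$. Identify $*$ with $\star$ on $U$ by an
equivalence. Suppose that $\cJ(U)$ contains elements
$\hat p_j=p_j+\nu^rh_j+O(\nu^{r+1})$ for $1\le j\le k$; this is true for $r=1$.
Subtracting elements of $\nu^r\cJ(U)$, we can make $h_j$ independent of $p$. We
have
\[
 \ad(\hat p_l)\hat p_j=2\nu^{r+1}
 (\partial_{q_j}h_l-\partial_{q_l}h_j)+O(\nu^{r+2})\in\cJ(U).
\]
By saturation the leading coefficient vanishes on $C$, hence identically. Thus
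$h_j=\partial_{q_j}h$ for some function $h(z,q)$. The equivalence
$\exp(-\frac12\nu^{r-1}\ad h)$ removes the terms $\nu^rh_j$.

The composition of these equivalences converges, and in the limit
$p_j\in\cJ(U)$. Hadamard's lemma and saturation then give
$\cJ=\sum_j\cA\star p_j$ over $U$. The map
\[
 f\longmapsto\Big(\exp\big(-\nu\textstyle\sum_j\partial_{q_j}\partial_{p_j}\big)f\Big)\Big|_{p=0}
\]
identifies $\cM=\cA/\cJ$ with the series of functions of $(z,q)$. In this
description $p_j$ acts by $-2\nu\partial_{q_j}$. Two such descriptions differ by
a series $\id+O(\nu)$ of differential operators. By the gluing principle,
$\cM\cong\Ci_C[[\nu]]$.

3. {\em The commutant.} Let $\cB=\{\xi\in\cM\mid\cJ\xi=0\}$. This is the
quotient by $\cJ$ of the idealizer of $\cJ$. So it is a sheaf of algebras on
$C$, and $\cM$ is an $\cA$-$\cB$-bimodule. In the normal form, $\cB$ consists of
the series locally independent of $q$. Its product and its right action are
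given by the Moyal product in $z$. The transition operators preserve basic
functions, so their restrictions to these functions have basic coefficients.
Hence $\cB$ is a transverse star-product.

In the normal form, the action of $f\otimes b$ on $\cM$ is given by
differential operators applied to $f\otimes b$ along $\Delta$. The same formulas
define an action of all sections of $\cD$. The module identity and the
agreement on overlaps persist, since products $f\otimes b$ span all finite jets.
Thus $\cD$ is representable on $\Delta$. By (F3) and \eqref{Eclass},
$i^*[*]=[\cB]$.
\end{proof}

\begin{cor}\label{Cmap}
A Poisson map $\mu:(M,\omega)\to(M',\omega')$ is quantizable for $(*,*')$ if and
only if $\mu^*[*']-[*]$ is the class of a transverse star-product on
$(M,\mu^*\omega'-\omega)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{Tcrit} to the graph, using Lemma \ref{Ldiff}, (F4) and (F1).
\end{proof}

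\subsection{The case of a vanishing Atiyah--Molino class}

\begin{cor}\label{CAM}
Suppose that $\kappa_{AM}=0$ and that every coefficient of $i^*[*]$ is
represented by a closed basic $2$-form. Then $*$ is representable on $C$. In
particular, the star-products of class $[\omega]/\nu$ are representable.
\end{cor}
\begin{proof}
Write $i^*[*]=([\varpi]+[\Omega])/\nu$ with $\Omega=O(\nu)$ closed and basic.
Apply Fedosov's construction on the local leaf spaces to $\Omega$ and to the
connections of (F5). The construction is local and natural, so the resulting
products agree on overlaps and define a transverse star-product $\cB$. We may
assume that $*$ is a Fedosov product, with series of forms $\Omega'$. Then $\cD$
is the Fedosov product on $Z$ for the product connection and the series
$pr_1^*\Omega'-pr_2^*\Omega$. By (F1), $[\cD]|_\Delta=0$, so $i^*[*]=[\cB]$.
\end{proof}

\section{Obstructions and holonomy}\label{S3}

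To prove non-existence it suffices to take $\K=\C$, since a real module or
morphism can be complexified.

Let $G$ be the group of germs of symplectomorphisms of $(\R^{2m},0)$. Let
$\hat G$ be the group of germs of automorphisms of the Moyal product of the form
$\gamma\circ(\id+\nu T_1+\cdots)$, where $\gamma\in G$ and the $T_r$ are
differential operators on a common neighbourhood of $0$.

Suppose that $C$ has a transverse star-product. Composing the $T_{\alpha\beta}$
along loops in a leaf $L$, and using the cocycle condition, we get a lift
\begin{equation}\label{Elift}
 \pi_1(L)\longrightarrow\hat G
\end{equation}
of the holonomy $\pi_1(L)\to G$. The existence of such a lift is unaffected by
multiplying $\varpi$ by a nonzero constant, since we can rescale $\nu$.

We need an explicit description of $\hat G$ up to order two. Let $\nabla$ be the
flat connection on $\R^{2m}$, and regard $\kappa_\gamma=\gamma\nabla-\nabla$ as
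a symmetric $3$-tensor. Then
$\kappa_{\gamma\gamma'}=\kappa_\gamma+\gamma\kappa_{\gamma'}$. Along the flow of
$H$, the initial derivative of $\kappa$ is the tensor $\partial^3H$, up to a
fixed sign. Let $\langle\,,\rangle$ be the invariant antisymmetric pairing of
symmetric $3$-tensors with $\langle\partial^3H,\partial^3H'\rangle=P^3(H,H')$.

Let $\mathcal O$ be the space of germs of functions at $0$. We make
$G_2=G\times\mathcal O\times\mathcal O$ into a group by
\begin{multline}\label{EG2}
 (\gamma,a,u)(\gamma',a',u')=\\
 \Big(\gamma\gamma',\ a+\gamma a',\ u+\gamma u'+\tfrac12\{a,\gamma a'\}
 +\tfrac1{12}\langle\kappa_\gamma,\gamma\kappa_{\gamma'}\rangle\Big).
\end{multline}
Associativity holds because the last two terms are cup products of
$1$-cocycles. The constants $(1,c_1,c_2)$ form a central subgroup $\C^2$.

\begin{lemma}\label{LG2}
There is a homomorphism $\hat G\to G_2/\C^2$ which commutes with the projections
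to $G$.
\end{lemma}
\begin{proof}
All smooth families below are defined on a common neighbourhood of $0$. By (F2),
a smooth path $\hat\gamma_s$ in $\hat G$ satisfies
\[
 \partial_s\hat\gamma_s=\tfrac1{2\nu}\ad(\hat H_s)\,\hat\gamma_s,\qquad
 \hat H_s=H_s+\nu a_s+\nu^2u_s+\cdots .
\]
Here $H_s$ is real and vanishes to second order at $0$, and $\hat H_s$ is unique
up to constants. Conversely, any such $\hat H_s$ generates a path: take the flow
of $H_s$ and then integrate order by order. In the same way $(H_s,a_s,u_s)$ is
the right logarithmic derivative of a unique path in $G_2/\C^2$ starting at $1$.
Differentiating \eqref{EG2} shows that the bracket of such triples is
\eqref{Emoyal} modulo $\nu^3$.

Every element of $\hat G$ is the endpoint of a path from $1$, by (F2) and
because $G$ is smoothly connected. We send it to the endpoint of the associated
path in $G_2/\C^2$. If this is well defined, concatenation of paths shows that
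it is a homomorphism.

First consider a homotopy $\hat\gamma_{s,\lambda}$ with fixed endpoints. Its two
generators satisfy the zero-curvature equation, and so do their truncations. For
a given $s$-generator, this is a linear transport equation in $s$ for the
$\lambda$-generator. By uniqueness, the $\lambda$-generator of the associated
family in $G_2/\C^2$ is the truncated $\lambda$-generator of the homotopy. It
vanishes at $s=1$, so the endpoint does not depend on $\lambda$.

It remains to consider a loop $\hat\gamma_s$ over a loop $\gamma_s$ in $G$. The
homotopy $\lambda^{-1}\gamma_s(\lambda z)$ deforms $\gamma_s$ to a loop $L_s$ of
linear maps. Lift it, starting from $\hat\gamma_s$, by using its classical
Hamiltonian as the $\lambda$-generator. We arrive at a loop
$\exp(\ad\,b_s)L_s$. With the normalization $b_s(0)=0$ we have $b_0=b_1=0$, so we
can contract $b_s$ linearly. Finally, the path associated with $L_s$ is
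$(L_s,0,0)$, which is closed.
\end{proof}

We use the following presentation of the fundamental group of the closed
oriented surface $\Sigma$ of genus two:
\[
 \Gamma=\langle\sigma,\psi,\tau,\phi\mid[\psi,\sigma]=[\phi,\tau^{-1}]\rangle .
\]
With $\sigma'=\psi\sigma\psi^{-1}$ and $\tau'=\phi\tau\phi^{-1}$, the relation
reads $\tau\sigma=\tau'\sigma'$.

Suppose that a representation $\Gamma\to G$ lifts to $G_2/\C^2$. Then there are
elements $\tilde\gamma=(\gamma,a_\gamma,u_\gamma)$ over the four generators, and
a constant $c$, such that
\begin{equation}\label{Erel}
 \tilde\tau\tilde\sigma=\tilde\phi\tilde\tau\tilde\phi^{-1}\,
 \tilde\psi\tilde\sigma\tilde\psi^{-1}\,(1,0,c).
\end{equation}
The constant at order one is zero because $(\gamma,a,u)\mapsto a(0)$ is a
homomorphism to an abelian group. The order one part of \eqref{Erel} is
\begin{equation}\label{Eone}
 a_\tau+\tau a_\sigma=(1-\tau')a_\phi+\phi a_\tau
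 +\tau'\big((1-\sigma')a_\psi+\psi a_\sigma\big).
\end{equation}
Formulas \eqref{EG2}--\eqref{Eone} are local. We also use them on open sets, for
maps which need not fix a point.

\section{Examples}\label{S4}

The starting point is Groenewold's observation \cite{Gro} that the Poisson
brackets $\{x^2/2,xy^3\}$ and $\{x^3/3,y^3\}$ coincide, while the corresponding
Moyal commutators differ by a constant. We first turn this identity into a
relation in $\Gamma$. We then perturb it so that bounded quantum corrections
cannot change the constant. Finally we let copies with different constants
accumulate at one point.

\subsection{A relation between area-preserving maps}

Write $z=(x,y)$ and $\ell=\{x=0\}$. Fix $0<r<1$ and choose real functions $X,Y$
such that
\begin{itemize}
\item $X$ has support in $(-r,r)\times(-8,8)$, and $X=x$ for $|x|\le r/2$,
$|y|\le7$;
\item $Y$ has support in $(-r,r)\times(-1,1)$, and $Y=y$ for $|x|\le r/2$,
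$|y|\le1/2$.
\end{itemize}
For small $0<\eps<r$ put $\sigma=\Fl(-\eps X^2/2)$ and $\tau=\Fl(\eps Y^3/3)$.
Then $\sigma(x,y)=(x,y+\eps x)$ for $|x|\le r/2$, $|y|\le6$. Also
$\tau(x,y)=(x+\eps y^2,y)$ on $K=\{|x|\le r/3,\ |y|\le1/4\}$.

Let $\chi(x)$ be supported in $|x|\le r/4$ and equal to $1$ for $|x|\le r/8$. Let
$\eta(y)$ be supported in $|y|\le1/4$ and equal to $1$ near $0$. Define
\[
 W=x\big(x-\tfrac12\eps y^2\big)(x-\eps y^2)\,\chi(x)\eta(y),\quad
 \phi_s=\Fl(sW),\quad h_s=[\phi_s,\tau^{-1}].
\]
For $|y|\le1/4$, the function $W$ vanishes on the two curves $x=0$ and
$x=\eps y^2$, and $\partial_xW=\frac12\eps^2y^4\eta(y)$ on both. So $\phi_s$
preserves both curves and changes $y$ on them in the same way. It follows that
\begin{equation}\label{Eline}
 \phi_s\tau=\tau\phi_s\quad\text{on }\ell .
\end{equation}
Hence $h_s$ fixes $\ell$ pointwise. It is supported in $K$. Moreover
$h_s=\id+O(|z|^3)$, since it is a commutator of maps tangent to the identity at
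$0$. Thus the Hamiltonian $v_s$ of the isotopy $h_s$, chosen with support in
$K$, is both $O(x^2)$ and $O(|z|^4)$.

The next lemma combines Moser's path method with the usual two steps, formal and
flat, for normal forms along a curve of fixed points; compare \cite{Mel}.

\begin{lemma}\label{Lconj}
For small $s\ge0$ there is a smooth area-preserving isotopy $\psi_s$, supported
in $\{|x|\le r/3,\ |y|\le4\}$, such that $\psi_0=\id$,
$\psi_s=\id+O(|z|^3)$, and $[\psi_s,\sigma]=h_s$ for $|y|\le2$.
\end{lemma}
\begin{proof}
Put $T=(h_s\sigma)^{-1}$. We construct a smooth family $g_s=O(|z|^4)$ with the
stated support such that
\begin{equation}\label{Ecoh}
 g_s-g_s\circ T=v_s\qquad\text{for }|y|\le3 .
\end{equation}
This suffices. If $\psi_s$ is generated by $g_s$, then
$\psi_s^{-1}h_s\sigma\psi_s$ has Hamiltonian $(v_s-g_s+g_s\circ T)\circ\psi_s$.
So for small $s$ it equals $\sigma$ on $|y|\le5/2$, which gives the lemma.

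In \eqref{Ecoh} we may replace $\sigma$ by the linear shear on the whole plane.
The map $T$ fixes $\ell$ and preserves area, so
\[
 T(x,y)=(x+x^2\alpha,\ y-x\beta)
\]
with $\alpha,\beta$ smooth in $(s,x,y)$. We have $(\alpha,\beta)=(0,\eps)$
outside $K$, and also for $s=0$. Restrict $s$ so that $\beta\ge\eps/2$ and
$|x\alpha|\le1/2$.

{\em Formal solution.} For a function $f(y)$,
\[
 x^jf-(x^jf)\circ T=x^{j+1}\big(\beta(s,0,y)f'-j\alpha(s,0,y)f\big)+O(x^{j+2}).
\]
Since $v_s=O(x^2)$, we can solve \eqref{Ecoh} by a series
$\sum_{j\ge1}x^jf_j(s,y)$. At each step we solve a nonsingular linear ordinary
differential equation with $f_j(s,0)=0$.

This series is $O(|z|^4)$. Otherwise its lowest homogeneous part at $0$ would
have degree at most $3$. That part would be invariant under the linear shear,
because $T=\sigma^{-1}+O(|z|^3)$ and $v_s=O(|z|^4)$. It would thus be a multiple
of a power of $x$, contrary to $f_j(s,0)=0$.

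By Borel's lemma, choose a smooth function $g^\flat$ with this expansion along
$\ell$ and with support in $|x|\le r/3$. Multiply the error
$v_s-g^\flat+g^\flat\circ T$ by a function of $y$ which is supported in
$|y|\le5$ and equals $1$ for $|y|\le4$. The result $w$ is flat along $\ell$.

{\em The flat error.} For $x\ne0$ put $g^\sharp=\sum_{j\ge0}w\circ T^j$, and
write $T^j(x,y)=(x_j,y_j)$. Assume $|y|\le5$. The $x_j$ have constant sign, and
$y_j$ is monotone with steps of size at least $\eps|x_j|/2$. Hence $\sum_j|x_j|$,
taken over the steps with $|y_j|\le5$, is uniformly bounded.

In the coordinates $(s,\log|x|,y)$, the difference $T-\id$ and all its
derivatives are $O(|x|)$. The discrete Gronwall inequality therefore gives
uniform bounds, during these steps, for $|\log(x_j/x)|$ and for the derivatives
of $T^j$ of each order. In particular there are $O(1/|x|)$ such steps. Since $w$
is flat, all derivatives of $g^\sharp$ are $O(|x|^N)$ for every $N$. So
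$g^\sharp$ extends smoothly and is flat along $\ell$.

It satisfies $g^\sharp-g^\sharp\circ T=w$ and vanishes for $|x|\ge r/3$. To
obtain $g_s$, multiply $g^\flat+g^\sharp$ by a function of $y$ which is
supported in $|y|\le4$ and equals $1$ for $|y|\le7/2$.
\end{proof}

\subsection{Excluding bounded quantum corrections}

The maps $\Fl(t^2X)$ and $\Fl(-tY^2/2)$ commute with $\sigma$ and $\tau$,
respectively. For small $t\ge0$ put
\begin{equation}\label{Etwist}
 \psi=\psi_s\circ\Fl(t^2X),\qquad \phi=\phi_s\circ\Fl(-tY^2/2).
\end{equation}
The conjugates $\sigma'$ and $\tau'$ do not depend on $t$, and the relation of
$\Gamma$ still holds for $|y|\le2$. Near $0$, the two new factors are
$(x,y-t^2)$ and $(x-ty,y)$.

To include higher dimensions, fix four real functions
$f_\sigma,f_\psi,f_\tau,f_\phi\in\Ci_c(\R)$ which are flat at $0$ and satisfy
$|f_\gamma(x)|\le|x|/100$. We require that at each point at most one of them is
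nonzero, and that each is nonzero at points arbitrarily close to $0$. Let the
generator $\gamma$ act on the additional coordinates of $\R^{2m}$ by
\begin{equation}\label{Eextra}
 (x_j,y_j)\longmapsto(x_j,y_j+f_\gamma(x_j)),\qquad 2\le j\le m.
\end{equation}
These maps commute, so they satisfy the relation. Let $B_r$ be the closed ball of
radius $r$ about $0$ in $\R^{2m}$. We take $\eps,s,t$ so small that the
generators and their inverses move points of $B_r$ by less than $r/50$.

\begin{lemma}\label{Lbound}
Fix $r,\eps,s>0$ as above and $N>0$. For all sufficiently small $t>0$ the
following holds. If $a_\gamma,u_\gamma$ have $\mathcal C^2$-norm at most $N$ on
$B_r$ and satisfy \eqref{Erel} on $B_{r/2}$, then
\[
 \eps s\le|c|\le3\eps s .
\]
\end{lemma}
\begin{proof}
Otherwise there are solutions violating these bounds for a sequence $t\to0$.
After passing to a subsequence, they converge in $\mathcal C^1$ to a solution
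for $t=0$, and the constants converge. We show that the limit has $|c|=2\eps s$.

1. Restrict to the invariant plane on which the additional coordinates vanish.
For small $y$ put $q=(0,y)$. Then $\sigma'q=q$, and by \eqref{Eline}
\[
 p:=\tau q=\tau'q=(\eps y^2,y).
\]
Evaluate \eqref{Eone} at $p$. The term containing $a_\psi$ vanishes. Since
$\psi_s^{-1}q=q+O(y^3)$ and $\phi_s^{-1}p=p+O(y^4)$, we get, uniformly in $t$,
\begin{multline*}
 \big(a_\sigma(0,y+t^2)-a_\sigma(0,y)\big)
 +\big(a_\tau(\eps y^2+ty,y)-a_\tau(\eps y^2,y)\big)\\
 +\big(a_\phi(\eps y^2,y)-a_\phi(0,y)\big)=O(y^3).
\end{multline*}
Put $y=\lambda t$ with $\lambda$ fixed, divide by $t^2$, and let $t\to0$. The
limiting solution satisfies
\[
 \partial_ya_\sigma(0)+\lambda\,\partial_xa_\tau(0)
 +\eps\lambda^2\,\partial_xa_\phi(0)=0
\]
for every $\lambda$. So these three derivatives vanish.

2. From now on $t=0$. All generators fix $0$, and $\psi,\tau,\phi$ are tangent to
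the identity there. The differential of \eqref{Eone} at $0$ says that
$da_\psi(0)$ is invariant under the linear shear. Hence
$\partial_ya_\psi(0)=0$.

3. Restrict \eqref{Eone} to the invariant coordinate plane $(x_j,y_j)$. Where
$f_\sigma(x_j)\ne0$, the other generators act trivially, and the equation
becomes $(1-\sigma)a_\psi=0$. In the other three cases it becomes
$(1-\psi)a_\sigma=0$, $(1-\tau)a_\phi=0$ and $(1-\phi)a_\tau=0$. Taking
difference quotients at points tending to $0$ gives
$\partial_{y_j}a_\gamma(0)=0$ for all four generators.

4. By \eqref{EG2}, evaluation of $(D\gamma,da,\kappa_\gamma,u)$ at $0$ is a
homomorphism from $G_2$ to a semidirect product of the linear symplectic group
with a Heisenberg group.

The covectors $da_\sigma(0)$ and $da_\psi(0)$ lie in the span of
$dx,dx_2,\dots,dx_m$. This space is isotropic and is fixed pointwise by
$D\sigma(0)$. Also $\kappa_\sigma(0)=\kappa_\psi(0)=0$. Therefore the images of
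$\tilde\sigma$ and $\tilde\psi$ commute.

The covectors $da_\tau(0)$ and $da_\phi(0)$ lie in the isotropic span of
$dy,dx_2,\dots,dx_m$. So the commutator of the images of $\tilde\phi$ and
$\tilde\tau$ is the central element
\[
 \tfrac16\langle\kappa_\phi,\kappa_\tau\rangle(0)
 =\tfrac16P^3(sx^3,\eps y^3/3)=2\eps s .
\]
Equation \eqref{Erel} now gives $|c|=2\eps s$.
\end{proof}

\subsection{An action of a surface group}

\begin{prop}\label{Paction}
For every $m\ge1$ there is a homomorphism $\rho:\Gamma\to\Symp_c(\R^2)$ fixing
$0$ with the following property. If it is extended to $\R^{2m}$ by
\eqref{Eextra}, its germ at $0$ lifts neither to $G_2/\C^2$ nor to $\hat G$.
\end{prop}
\begin{proof}
1. {\em The germ.} For each integer $N\ge1$ perform the construction with
$r=2^{-N-2}$. Choose $\eps_N$, then $s_N$, then $t_N$, all positive, so small
that
\begin{itemize}
\item the four plane maps are within $2^{-N}$ of the identity in $\mathcal C^N$;
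\item $\eps_Ns_N<1/N$;
\item Lemma \ref{Lbound} applies with the bound $N$.
\end{itemize}
Translate these maps by $(2^{-N},0)$. Their supports then lie in pairwise
disjoint vertical strips. The products over $N$ are smooth area-preserving
diffeomorphisms, which we again call $\sigma,\psi,\tau,\phi$. They fix $0$ and
satisfy the relation for $|y|\le2$.

Suppose the germ lifts to $G_2/\C^2$. Then \eqref{Erel} holds on a neighbourhood
of $0$, with smooth functions and a single constant $c$. For all large $N$, Lemma
\ref{Lbound} applies on the $N$th translated ball and gives
\[
 0<\eps_Ns_N\le|c|\le3\eps_Ns_N<3/N .
\]
This is impossible. By Lemma \ref{LG2} there is no lift to $\hat G$ either.

2. {\em The global relation.} We correct the generators away from $0$, using the
displacement argument of Burago, Ivanov and Polterovich \cite{BIP}. Put
$R_0=[-1,2]\times[-\frac32,\frac32]$ and $R=[-1,2]\times[-8,8]$. Then $\tau,\phi$
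are supported in $R_0$, and $\sigma,\psi$ in $R$.

Define $e$ by $[\psi,\sigma]=[\phi,\tau^{-1}]\,e$. It is supported in
$[0,1]\times\{2\le|y|\le8\}$, hence in the interior of a closed disc $U$ disjoint
from $R_0$. Its Calabi invariant is zero, since it is a product of commutators.
By Banyaga's theorem \cite{Ban}, the kernel of the Calabi homomorphism on the
compactly supported area-preserving maps of an open disc is perfect. So we can
write
\[
 e^{-1}=e_l\cdots e_1,\qquad e_j=[A_j,B_j],
\]
with $A_j,B_j$ area-preserving and supported in the interior of $U$.

Choose $\Theta\in\Symp_c(\R^2\setminus R_0)$ such that
$U,\Theta U,\dots,\Theta^lU$ are disjoint and the last $l$ of them miss $R$. This
is possible because, by Moser's argument, disjoint discs of equal area in a
connected surface can be permuted by such maps. Put $p_0=e$, $p_j=e_jp_{j-1}$,
and
\[
 A=\prod_{j=1}^l\Theta^jA_j\Theta^{-j},\quad
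 B=\prod_{j=1}^l\Theta^jB_j\Theta^{-j},\quad
 \Psi=\prod_{j=0}^{l-1}\Theta^jp_j\Theta^{-j}.
\]
Comparison on each disc gives $[\Psi,\Theta]=e\,[A,B]$. The maps $A,B$ commute
with $\sigma,\psi$, and $\Psi,\Theta$ commute with $\tau,\phi$. Hence
\[
 [\psi A,\sigma B]=[\phi,\tau^{-1}]\,e\,[A,B]=[\phi\Psi,\tau^{-1}\Theta].
\]
These four maps define $\rho$, and the germ at $0$ is unchanged.
\end{proof}

For $m=1$, Lemma \ref{Ldiff} and (F2) show in particular that $\rho$ does not
lift to an action by automorphisms of any star-product on the plane.

\subsection{Compact examples in all possible dimensions}

\begin{theorem}\label{Tmain}
Let $0\le k\le n$ and $0\le n'\le n$.
\begin{enumerate}
\item If $k\in\{0,1,n\}$, every closed coisotropic submanifold of codimension
$k$ in a symplectic manifold of dimension $2n$ admits a representable
star-product.
\item If $2\le k\le n-1$, there are a compact connected symplectic manifold $M$
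of dimension $2n$ and a compact connected coisotropic submanifold $C$ of
codimension $k$ such that no star-product on $M$ has a module on $C$.
\item If $n'\in\{0,n\}$, every Poisson map from a symplectic manifold of
dimension $2n$ to one of dimension $2n'$ is quantizable for some pair of
star-products.
\item If $0<n'<n$, there is a Poisson map between compact connected symplectic
manifolds of dimensions $2n$ and $2n'$ which is not quantizable for any pair of
star-products.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts 1 and 3 are known. For $k=0$ use left multiplication. For $k=1$ and $k=n$
use (F3), with $[*]=[\omega]/\nu$. For $n'=0$ there is nothing to prove. For
$n'=n$ the map is a local symplectomorphism, and we pull back a star-product.

Let $m\ge1$. The action of Proposition \ref{Paction} defines a symplectic action
on a sufficiently large torus $T^{2m}$. Form the suspension
\[
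 \mu:V=(\tilde\Sigma\times T^{2m})/\Gamma\longrightarrow\Sigma .
\]
The symplectic form of the torus descends to a closed form $\varpi$ on $V$,
whose kernel is the horizontal foliation. The fixed point $0$ gives a leaf
$L\cong\Sigma$ whose holonomy is the germ of Proposition \ref{Paction}. By
\eqref{Elift}, $(V,\varpi)$ has no transverse star-product. The same holds for
$V\times T^j$ with the pulled-back form, as we see by restricting \eqref{Elift}
to the subgroup $\Gamma$ of $\pi_1(L\times T^j)$.

Choose an area form $\omega_\Sigma$ on $\Sigma$. Then
$\omega_V=\mu^*\omega_\Sigma-\varpi$ is symplectic. The map $\mu$ is Poisson,
since it is locally the projection of a symplectic product. Its graph in
$\Sigma\times\overline V$ is coisotropic of codimension $2$, and the form induced
on it is $\varpi$.

For part 2, take $m=n-k$ and multiply this graph by a Lagrangian torus
$T^{k-2}\subset T^{2k-4}$. Theorem \ref{Tcrit} excludes every module. For part 4,
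take $m=n-n'$ and apply Corollary \ref{Cmap} to
$\mu\times\id:V\times T^{2n'-2}\to\Sigma\times T^{2n'-2}$.
\end{proof}

\begin{rem}\label{RAM}
The obstruction of \cite[Thms.~4.6 and 5.3]{Bor} is the leafwise cohomology class
\[
 \tfrac1{12}\overline P^{(3)}(\kappa_{AM},\kappa_{AM})
 +\tfrac12\overline P^{(1)}([\alpha_0]_{(1,1)},[\alpha_0]_{(1,1)})-p_v[\alpha_1].
\]
Here $\alpha_0,\alpha_1$ are closed $2$-forms, $\alpha_0$ vanishes on the leaves,
and $p_v$ is restriction to the leaves. On $V$ this class is nonzero for all
$\alpha_0,\alpha_1$.

To see this, pass to germs along the compact aspherical leaf $L$, where leafwise
cohomology becomes the cohomology of $\Gamma$ with coefficients in germs at $0$.
Then $\kappa_{AM}$ becomes $\pm[\kappa]$. The form $\alpha_0$ is exact near $L$,
so $[\alpha_0]_{(1,1)}$ becomes $[da]$ for a cocycle $a:\Gamma\to\mathcal O$. The
form $\alpha_1$ gives a class with constant coefficients. If the obstruction
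vanished, we would get a lift to $G_2/\C^2$, possibly with other nonzero
numerical coefficients in \eqref{EG2}. Rescaling $a$ and $u$ over $\C$ restores
these coefficients, which contradicts Proposition \ref{Paction}.
\end{rem}

\subsection{Examples in a Darboux ball}

\begin{theorem}\label{Tball}
Every symplectic manifold of dimension $2n\ge8$ contains a compact connected
coisotropic submanifold of codimension $n-1$ on which no star-product has a
module. In particular this applies to $\R^8$ and the Moyal product.
\end{theorem}
\begin{proof}
Take $\rho$ from Proposition \ref{Paction} with $m=1$. Up to a constant factor in
the area form, we regard it as supported in an open disc
$D\subset\C P^1=S^3/S^1$. The group $\Symp_c(D)$ is contractible, by Smale's
theorem \cite{Sma} and Moser's argument. So the suspension of $\rho$ is a trivial
bundle. Its flat connection is given by a $1$-form $A$ on $\Sigma$ with values in
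$\Ci_c(D,\R)$. The curvature of $A$ is zero, because it is constant on $D$ and
has compact support.

With the appropriate sign of $A$, flatness says that the graph
$\{(q,A(q,w),w)\}$ is coisotropic in $T^*\Sigma\times\C P^1$. It is isomorphic to
the suspension as a presymplectic manifold. Hence, for $\delta>0$,
\[
 C_\delta=\{(q,\delta^2A(q,[z]),z)\mid q\in\Sigma,\ |z|=\delta\}
 \subset T^*\Sigma\times\C^2
\]
is coisotropic of codimension $3$. It has a leaf $\Sigma\times S^1$ whose
holonomy on $\Gamma$ is the germ of $\rho$, up to scaling.

Since $T\Sigma\otimes\C$ is trivial, the Gromov--Lees theorem \cite{Lee} gives a
Lagrangian immersion $\Sigma\to\R^4$. We may assume that its only multiple points
are transverse double points. Extend it to a local symplectomorphism $\iota$ on a
neighbourhood of the zero section of $T^*\Sigma$.

We separate the double points by a device familiar from Lagrangian embeddings
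\cite{ALP}. Choose $f\in\Ci(\Sigma,\R)$ equal to $0$ near one preimage of each
double point and to $1$ near the other. Let $y_1$ be a real linear coordinate on
$\C^2$, and apply $\Fl(3\delta f(q)y_1)$ to $C_\delta$. The cotangent components
remain $O(\delta^2)$, and the sphere over $q$ is translated by $3\delta f(q)$.

For small $\delta$, two distinct points of the image with the same value of
$\iota\times\id$ would have to lie near the two preimages of a double point.
There the two spheres are disjoint. So $\iota\times\id$ embeds the image in
$\R^8$.

Multiply by a Lagrangian torus in $\R^{2n-8}$ and shrink the result into a Darboux
ball. Its holonomy does not lift to $\hat G$. By \eqref{Elift} and Theorem
\ref{Tcrit}, no star-product has a module on it.
\end{proof}

\section{Open problems}

The results above leave the following questions open.
\begin{enumerate}
\item Our examples use holonomy which is infinitely tangent to the identity. Is
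there a real-analytic counterexample in the smallest case $(n,k)=(3,2)$?
\item Does every symplectic manifold of dimension $6$, and in particular the
standard $\R^6$, contain a counterexample? Theorem \ref{Tball} starts in
dimension $8$.
\item Our examples are obstructed at order three. Can the first unavoidable
obstruction occur at an arbitrarily high order?
\item The question of \cite[\S7, Problem 3]{Bor}, on the quantization of two
Poisson-commuting polynomials, concerns two commuting flows. Our construction
needs genus two and does not decide it.
\end{enumerate}

\end{document}
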